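\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bn}{{\bf n}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cN}{{\cal N}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\kT}{k_{\rm B}T}

\begin{document}

\title{Collisional damping of condensate collective modes\\ coupled to a dynamic thermal cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collisions that exchange atoms between a condensate and its thermal cloud are commonly taken to add a positive rate to the Landau damping of collective modes. That rate was derived for a static cloud. We remove this assumption and obtain a finite temperature Stringari equation that is exact within linearized Zaremba-Nikuni-Griffin theory. The motion of the cloud changes the collisional damping already at leading order. For sound in a homogeneous gas it reverses the sign: the static result is multiplied by a pure number $K$, and we prove that $K<-2$. We also treat the cloud with the full Bogoliubov spectrum and collision vertex, and prove that the first collisional correction is negative at every temperature. For harmonic traps, we show that the Kohn modes are the only undamped oscillations, and we obtain the collisional damping of the transverse breathing mode of a cylindrical gas.
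\end{abstract}

\maketitle

\section{Introduction}

A condensate oscillating in a thermal cloud loses energy through the mean field, which gives Landau damping~\cite{SK,PS}. It also exchanges atoms with the cloud, through the collision integral $C_{12}$ of the Zaremba-Nikuni-Griffin (ZNG) equations~\cite{ZNG}. Williams and Griffin (WG)~\cite{WG} isolated the second effect by holding the cloud in equilibrium. In the Thomas-Fermi (TF) limit they found a damped form of the Stringari equation~\cite{Str},
\begin{equation}
\frac{\partial^2\delta n_c}{\partial t^2}-\frac gm\nabla\cdot(n_{c0}\nabla\delta n_c)=-\frac1{\tau'}\frac{\partial\delta n_c}{\partial t},
\qquad
\Gamma_{\rm st}=\frac12\int d\br\,\frac{\delta n_i^2}{\tau'} .
\label{wg}
\end{equation}
Here $\Gamma_{\rm st}>0$ is the damping of a normalized mode $\delta n_i$, to be added to the Landau rate.

The static calculation was later extended beyond the TF limit~\cite{WG2} and to include noise~\cite{DS}. A moment treatment of the scissors mode supported it~\cite{Nik}, but moment methods omit Landau damping. Jackson and Zaremba simulated the full ZNG equations in harmonic traps and pointed out that the dynamics of the cloud should matter for the $C_{12}$ damping~\cite{JZ1,JZ2}. Fedichev, Muryshev and Shlyapnikov solved the kinetic equation with $C_{12}$ in the hydrodynamic limit, and dropped the collisions in the opposite limit~\cite{FMS}. Recent analytic work with Bogoliubov excitations uses the golden rule~\cite{DP} or keeps the bath in equilibrium~\cite{KB}. In helium, the effect of the lifetime of thermal phonons on sound has been studied with a relaxation time and numerically~\cite{PtH,Maris}. We know of no analytic determination of the leading collisional correction to Landau damping in a Bose gas that keeps both the response of the cloud and the full collision integral.

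In the present work we determine this correction. We first derive the wave equation that replaces (\ref{wg}) when the cloud moves. We then expand in the collision integral, as is done for zero sound in Fermi liquids~\cite{AK}. In a homogeneous gas the result has the opposite sign to (\ref{wg}): to first order, $C_{12}$ collisions \emph{reduce} the damping of sound. We prove this for the model used by WG, and also for Bogoliubov excitations. The second proof is needed because the effect comes from energies of order $gn_{c0}$, where the Hartree-Fock spectrum is inaccurate.

\section{Derivation of Model}

We start from the ZNG equations~\cite{ZNG},
\begin{gather}
\partial_tn_c+\nabla\cdot(n_c\bv_c)=-\int_pC_{12},\qquad m\,\partial_t\bv_c=-\nabla\varepsilon_c,\label{zng1}\\
\partial_tf+\frac{\bp}{m}\cdot\nabla f-\nabla U\cdot\nabla_{\bp}f=C_{12}+C_{22}.\label{zng2}
\end{gather}
Here $\int_p=\int d\bp/(2\pi\hbar)^3$, $g=4\pi\hbar^2a/m$, $\tilde n=\int_pf$ and $n=n_c+\tilde n$. Thermal atoms have energy $\tilde\varepsilon=p^2/2m+U$, with $U=U_{\rm ext}+2gn$. Condensate atoms have energy $\varepsilon_c=\mu_c+mv_c^2/2$, with
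\[
\mu_c=-\frac{\hbar^2\nabla^2\sqrt{n_c}}{2m\sqrt{n_c}}+U_{\rm ext}+gn_c+2g\tilde n .
\]
The integral $C_{22}$ describes collisions between thermal atoms, and
\begin{align}
C_{12}={}&\frac{2g^2n_c}{(2\pi)^2\hbar^4}\int d\bp_1d\bp_2d\bp_3\,
\delta(m\bv_c+\bp_1-\bp_2-\bp_3)\,\delta(\varepsilon_c+\tilde\varepsilon_1-\tilde\varepsilon_2-\tilde\varepsilon_3)\nonumber\\
&\times[\delta(\bp-\bp_1)-\delta(\bp-\bp_2)-\delta(\bp-\bp_3)]\,[(1+f_1)f_2f_3-f_1(1+f_2)(1+f_3)].
\label{c12}
\end{align}
In equilibrium $\mu_c=\mu_0$ and $f^0=(e^{\beta E}-1)^{-1}$, where $E=p^2/2m+U_0-\mu_0$ and $\beta=1/\kT$.

\subsection{Linearized equations}

We describe a disturbance by the pair $Y=(u,\phi)$, where
\[
u=\delta\mu_c,\qquad f=[e^{\beta(\tilde\varepsilon-\mu_0-\phi)}-1]^{-1}.
\]
With $w=\beta f^0(1+f^0)$, the first-order relations are
\begin{equation}
u=\hat g\,\delta n_c+2g\,\delta\tilde n,\qquad \phi=\delta f/w+2g\,\delta n ,
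\label{uphi}
\end{equation}
where $\hat g\,\delta n_c=g\,\delta n_c-(\hbar^2/4mn_{c0})\nabla\cdot[n_{c0}\nabla(\delta n_c/n_{c0})]$. In the TF limit $\hat g=g$ inside the condensate.

On the energy shell, the last bracket of (\ref{c12}) equals $(1+f_1)f_2f_3(1-e^{\beta A})$, where to first order
\begin{equation}
A=u+\phi_1-\phi_2-\phi_3 .
\label{A}
\end{equation}
We introduce the positive measure
\begin{equation}
d\cW=\frac{2\beta g^2n_{c0}}{(2\pi)^5\hbar^7}\,\delta(\bp_1-\bp_2-\bp_3)\,\delta(E_1-E_2-E_3)\,(1+f_1^0)f_2^0f_3^0\,d\bp_1d\bp_2d\bp_3 .
\label{dW}
\end{equation}
The rate in (\ref{wg}) is $1/\tau'=g\int d\cW$. For any second pair $Y'$, Eq.~(\ref{c12}) gives
\begin{equation}
\int d\br\int_p\,[u'C_{12}-\phi'(C_{12}+C_{22})]=\int d\br\int d\cW\,A'A+\cL_{22}\equiv\cL[Y',Y].
\label{L}
\end{equation}
The term $\cL_{22}$ has the same structure, with $\phi_1+\phi_2-\phi_3-\phi_4$ in place of $A$. Thus $\cL$ is a symmetric, non-negative bilinear form.

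For a time dependence $e^{-i\omega t}$, Eqs.~(\ref{zng1}) and (\ref{zng2}) become
\begin{equation}
\omega^2\delta n_c+\frac1m\nabla\cdot(n_{c0}\nabla u)+i\omega\int_pC_{12}=0,\qquad
-i\omega\,\delta f+wD\phi=C_{12}+C_{22}.
\label{lin}
\end{equation}
The streaming operator $D=(\bp/m)\cdot\nabla-\nabla U_0\cdot\nabla_{\bp}$ is antisymmetric with respect to the weight $w$.

\subsection{Wave equation with a dynamic thermal cloud}

Put $\psi=\phi-2g\hat g^{-1}u$. Eliminating $\delta n_c$ from (\ref{uphi}) gives
\[
\delta f=w[\psi+(4g^2\hat g^{-1}-2g)\delta\tilde n],
\]
so that $\delta f$ depends on $\psi$ alone. It also gives
\begin{equation}
\int d\br\Big[u'\delta n_c+\int_p\phi'\delta f\Big]=\int d\br\Big[u'\hat g^{-1}u+\int_p\psi'\delta f\Big].
\label{hess}
\end{equation}
The left side is the Hessian of the free energy, and is therefore symmetric. We assume a thermodynamically stable equilibrium, so that it is positive. Since $u$ and $\psi$ are independent, both terms on the right are then positive forms. We define
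\begin{equation}
Z_\omega[Y',Y]=\int d\br\int_p\big[\omega^2\psi'\delta f+i\omega\,w\,\phi'D\phi\big]+i\omega\,\cL[Y',Y].
\label{Z}
\end{equation}
Multiply the two equations (\ref{lin}) by $u'$ and $i\omega\phi'$, integrate, and add. The result is
\begin{equation}
\int d\br\,u'\Big[\omega^2\hat g^{-1}u+\frac1m\nabla\cdot(n_{c0}\nabla u)\Big]+Z_\omega[Y',Y]=0\quad\text{for all }Y'.
\label{weak}
\end{equation}

The choice $u'=0$ is the kinetic equation. For $\im\omega>0$ it fixes $\phi$ uniquely in terms of $u$, because $\re(Z_\omega[Y^*,Y]/i\omega)>0$ when $u=0$ and $\phi\ne0$. Real frequencies are reached from above. With this $\phi$, the quantity $Z_\omega[Y',Y]$ does not depend on $\phi'$, and defines an operator $\Sigma_\omega$ acting on $u$. We obtain
\begin{equation}
\omega^2\hat g^{-1}u+\frac1m\nabla\cdot(n_{c0}\nabla u)+\Sigma_\omega u=0,\qquad
\int d\br\,u'\Sigma_\omega u=Z_\omega[Y',Y].
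\label{wave}
\end{equation}
This wave equation holds for any trap and any collision rate, and does not require the TF limit. If $\phi$ and $\delta f$ are both discarded, then $\Sigma_\omega=i\omega/g\tau'$, and the TF limit of (\ref{wave}) is (\ref{wg}).

\subsection{Damping rates}

For a normalizable mode of frequency $\Omega$, set $Y'=Y^*$ in (\ref{weak}), divide by $i\Omega$, and take the real part. This gives the exact rate
\begin{equation}
\Gamma=-\im\Omega=\frac{\cL[Y^*,Y]}{\cF},\qquad
\cF=\int d\br\Big[u^*\delta n_c+\int_p\phi^*\delta f+mn_{c0}|\bv_c|^2\Big].
\label{exact}
\end{equation}

For the modes considered by WG, $\Sigma_\omega$ is a small perturbation. Let $\delta n_i$ be a real solution of the undamped problem with frequency $\omega_i$. Put $u=\hat g\,\delta n_i$ and $\cN=\int d\br\,u\,\delta n_i$. To first order in $\Sigma_\omega$,
\begin{equation}
\Gamma_i=\frac{\im\int d\br\,u\,\Sigma_{\omega_i}u}{2\omega_i\cN}=\frac{\cL[Y^*,Y]}{2\cN}\ge0 .
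\label{total}
\end{equation}
This single non-negative expression contains both Landau and collisional damping. It cannot be expanded directly in the collision rate, since $|\phi|^2$ is not integrable at a Landau resonance when collisions are absent.

We use time reversal instead. Let a bar denote $\bp\to-\bp$, and let a superscript $0$ denote quantities computed with $\cL=0$ for the same $u$. The bar changes the sign of $D$, so $Z_\omega[\bar Y',Y]=Z_\omega[\bar Y,Y']$. The freedom to choose $\phi'$ then gives
\[
\int d\br\,u\Sigma u=Z[\bar Y^0,Y],\qquad \int d\br\,u\Sigma^0u=Z^0[\bar Y,Y^0]=Z^0[\bar Y^0,Y].
\]
The difference of these expressions is exactly $i\omega\cL[\bar Y^0,Y]$. To first order in the collision integrals we may replace $Y$ by $Y^0$. Hence
\begin{equation}
\Gamma_i=\Gamma_L+\Gamma_{12}+\Gamma_{22},\qquad
\Gamma_{12}=\frac1{2\cN}\,\re\int d\br\int d\cW\,\bar A^0A^0 ,
\label{first}
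\end{equation}
where $\Gamma_L$ is the collisionless rate and $\Gamma_{22}=\re\cL_{22}[\bar\phi^0,\phi^0]/2\cN$. To lowest order in the mean field of the cloud, $\phi^0$ solves $(-i\omega+D)\phi^0=-2ig\omega\,\delta n_i$. Thus
\begin{equation}
\phi^0(\br,\bp)=-2ig\omega\int_0^\infty ds\,e^{i\omega s}\,\delta n_i(\br(-s)),
\label{orbit}
\end{equation}
where $\br(s)$ is the orbit in the potential $U_0$ through $(\br,\bp)$.

The static rate $\Gamma_{\rm st}$ follows from (\ref{first}) on putting $\phi^0=0$. However, $\phi^0$ is of the same order as $u=g\,\delta n_i$, however weak the interaction and however small $\delta\tilde n/\delta n_c$. Moreover, $\bar A^0$ is not the complex conjugate of $A^0$ in the presence of Landau resonances, so $\Gamma_{12}$ need not be positive.

\section{Results}

\subsection{Homogeneous gas}\label{sec:hf}

We consider sound with $\omega=cq$ and $mc^2=gn_{c0}\ll\kT$. The mean field of the cloud is weak when $\lambda\equiv a\kT/\hbar c\ll1$. Thermal atoms with $E\sim mc^2$ collide at a rate of order $\lambda mc^2/\hbar$~\cite{FMS}. The collisionless TF regime is therefore
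\begin{equation}
\lambda\ll\hbar q/mc\ll1 .
\label{window}
\end{equation}
In $\Gamma_{22}$, the density $n_{c0}$ is replaced by the density of thermal atoms with $p\sim mc$, which is of order $\lambda n_{c0}$. We therefore concentrate on $\Gamma_{12}$.

We measure velocities in units of $c$ and energies in units of $mc^2$. For $\delta n_i\propto\cos\bq\cdot\br$, Eqs.~(\ref{first}) and (\ref{orbit}) give
\begin{equation}
\Gamma_{12}=\frac g2\int d\cW\,\re\langle\cA^2\rangle,\qquad
\cA=1+2(R_1-R_2-R_3),\qquad R_j=\frac1{1-\bn\cdot\bv_j+i0}.
\label{hf}
\end{equation}
Since $d\cW$ is isotropic, we have averaged over the direction $\bn$ of $\bq$. The static approximation is $\cA=1$.

Here $E=1+v^2/2$, and the conservation laws read $\bv_1=\bv_2+\bv_3$ and $\bv_2\cdot\bv_3=1$. Put $x=v_2^2$, $y=v_3^2$ and $z=v_1^2=x+y+2$. Integrating (\ref{dW}) over angles gives
\begin{equation}
g\,d\cW=2\Gamma_0\,\Theta\,d\nu,\qquad
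d\nu=\frac{\theta(xy-1)\,dx\,dy}{(x+2)(y+2)(x+y+4)},\qquad
\Gamma_0=\frac{8ma^2(\kT)^2}{\pi\hbar^3},
\label{dnu}
\end{equation}
where $\theta$ is the step function and
\begin{equation}
\Theta=\prod_{j=1}^3\frac{\beta E_j/2}{\sinh(\beta E_j/2)} .
\label{Theta}
\end{equation}
For $\kT\gg mc^2$ we set $\Theta=1$. Integrating $d\nu$ over $y$ leaves $N(x)\,dx$, with
\[
N(x)=\frac{\ln(1+k)}{(x+2)^2},\qquad k=\frac{x(x+2)}{2x+1}.
\]
Now $1+k=(1+x/x_+)(1+x/x_-)/(1+2x)$ with $x_\pm=2\pm\sqrt3$, and $\int_0^\infty dx\,\ln(1+x/s)/(x+2)^2=\ln(s/2)/(s-2)$. Hence
\begin{equation}
\Gamma_{\rm st}=I\,\Gamma_0,\qquad I=\int d\nu=\frac2{\sqrt3}\ln(2+\sqrt3)-\frac43\ln2=0.596\ldots
\label{I}
\end{equation}
The convergence of $I$ shows that the rate comes from energies of order $gn_{c0}$, and not $\kT$.

We write $\Gamma_{12}=K\Gamma_{\rm st}$. To perform the angular averages, define
\[
\ell(x)=\frac1{2\sqrt x}\ln\left|\frac{1+\sqrt x}{1-\sqrt x}\right| .
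\]
This function satisfies $\ell(1/x)=x\ell(x)$ and decreases for $x>1$. For $x<1$ it equals $\sum_{j\ge0}x^j/(2j+1)$, so it increases and is at most $1/(1-x)$. We also use the Feynman formula
\begin{equation}
\langle R_iR_j\rangle=\int_0^1\frac{ds}{1-|s\bv_i+(1-s)\bv_j|^2+i0}.
\label{feyn}
\end{equation}
With ${\rm P}$ the principal value, one finds
\begin{gather*}
\re\langle R_2\rangle=\ell(x),\qquad \re\langle R_2^2\rangle={\rm P}\frac1{1-x},\qquad
\re\langle R_2R_3\rangle=-\frac\pi2\,\frac{\theta(x-1)\theta(y-1)}{\sqrt{(x-1)(y-1)}},\\
-\re\langle R_1R_2\rangle=J(x,y)\equiv{\rm P}\!\int_0^1\frac{ds}{ys^2+2s+x-1}.
\end{gather*}
Apart from the principal value, the singularities in $x$ and $y$ are logarithms or inverse square roots, and are integrable. Using the symmetry $x\leftrightarrow y$, we obtain the finite expression
\begin{align}
KI={}&I-4\int d\nu\Big[\frac1{z-1}-\ell(z)\Big]-4\pi\int_{x,y>1}\frac{d\nu}{\sqrt{(x-1)(y-1)}}\nonumber\\
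&+8\int d\nu\Big[2J(x,y)-\ell(x)+{\rm P}\frac1{1-x}\Big].
\label{K}
\end{align}

The first integral is positive, since $\ell(z)=\ell(1/z)/z\le1/(z-1)$. In the second we put $x=1+3s^2$ and $y=1+3s'^2$, and find
\begin{equation}
\frac49\int_0^\infty\!\!\int_0^\infty\frac{ds\,ds'}{(s^2+1)(s'^2+1)(s^2+s'^2+2)}
=\frac{2\pi}9\int_0^\infty ds\,\frac{1-(s^2+2)^{-1/2}}{(s^2+1)^2}=\frac{\pi(\pi-2)}{18}.
\label{second}
\end{equation}

To bound the third integral, we note that $J=x^{-1}\ell\big((1+y-xy)/x^2\big)$ whenever the argument is positive. For $x<1$ this argument exceeds $1$ and increases with $y$, so $J$ decreases with $y$. For $x>1$ the same is evident from the definition of $J$. Thus $J(x,y)\le J(x,1/x)=x^2\ell(x^3)$ in both cases. We integrate over $y$ and map $x>1$ onto $(0,1)$ by $x\to1/x$. The third integral is then at most
\begin{equation}
\int_0^1dx\Big\{N(x)\Big[2x^2\ell(x^3)-\ell(x)+\frac1{1-x}\Big]-\frac{N(1/x)}{x}\Big[\ell(x)+\frac1{1-x}-2\ell(x^3)\Big]\Big\}.
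\label{fold}
\end{equation}
The second bracket is non-negative. Furthermore, for $0<x\le1$,
\[
\frac{N(1/x)}x=\frac{k\ln(1+1/k)}{(x+2)(2x+1)}\ge N(x).
\]
Indeed $2x+1\le x+2$ and $k\le1$, and the function $k\ln(1+1/k)-\ln(1+k)$ is concave on $[0,1]$ and vanishes at both ends. Since $\ell(x^3)\le\ell(x)$, the integrand of (\ref{fold}) is at most $2N(x)\,x^2\ell(x^3)$.

Finally, the inequalities $\ln(1+k)\le k/\sqrt{1+k}$ and $x^2+4x+1\ge6x$ give
\[
N^2\le\frac{x}{6(x+2)^2(2x+1)}\le\frac1{144},
\]
where the last step uses $(x+2)^2(2x+1)-24x=2x^3+(3x-2)^2\ge0$. As $\int_0^1\ell(x)\,dx=2\ln2$, expression (\ref{fold}) is at most $\frac19\ln2$. Collecting terms,
\begin{equation}
KI\le I-\frac{2\pi^2(\pi-2)}9+\frac89\ln2=-1.29\ldots,\qquad\text{so that}\qquad \Gamma_{12}<-2\,\Gamma_{\rm st}.
\label{resHF}
\end{equation}
Within the model from which (\ref{wg}) was derived, the collisional term thus has the opposite sign to the static result, and is more than twice as large. This agrees with (\ref{total}), since $\Gamma_0\ll\Gamma_L$ in the regime (\ref{window}).

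\subsection{Homogeneous gas with Bogoliubov excitations}

We now describe the cloud as a gas of Bogoliubov excitations, with spectrum $E=(gnp^2/m+p^4/4m^2)^{1/2}$ and structure factor $S=p^2/2mE$. We allow any ratio $\kT/gn$, with $\hbar\omega\ll\kT$. The standard kinetic theory~\cite{Kh,KD,ITG} consists of a Boltzmann equation with Hamiltonian $H=E+\bp\cdot\bv_c$, together with the linearized equations
\begin{equation}
\partial_tn+\nabla\cdot\Big(n\bv_c+\int_p\frac{\bp}{m}f\Big)=0,\qquad
m\,\partial_t\bv_c=-\nabla\Big(gn+\int_p\frac{\partial E}{\partial n}f\Big).
\label{khal}
\end{equation}
With $f=[e^{\beta(H-\phi)}-1]^{-1}$, the linearized $C_{12}$ is $-\hat L\phi$, where
\[
\int_p\phi'\hat L\phi=\int d\cW\,(\phi_1'-\phi_2'-\phi_3')(\phi_1-\phi_2-\phi_3).
\]
The measure $d\cW$ is (\ref{dW}), with Bogoliubov energies and an extra factor $M^2$. Writing the Bogoliubov amplitudes as $(S^{-1/2}\pm S^{1/2})/2$, the vertex is
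\begin{equation}
M=\frac{S_2+S_3-S_1+3S_1S_2S_3}{4\sqrt{S_1S_2S_3}},
\label{M}
\end{equation}
which tends to $1$ at high energy.

We keep the units $m=c=1$. In a sound wave $\delta H=g\,\delta n\,d$ to lowest order, with $d=S+\bn\cdot\bp$. The kinetic equation is then
\[
(\omega-\bq\cdot\bv)\phi+iw^{-1}\hat L\phi=\omega\,\delta H,\qquad \delta f=w(\phi-\delta H),
\]
where $\bv=\nabla_{\bp}E$. Apart from a real static shift of $c$, Eqs.~(\ref{khal}) give the frequency shift $\delta\omega=(\omega/2\delta n)\int_pd\,\delta f$. Without collisions $\phi=g\,\delta n\,dR$. One iteration in $\hat L$ adds $-(ig/2)\int_p(dR)\hat L(dR)$ to $\delta\omega$. The first equation in (\ref{hf}) therefore still holds, now with $\cA=d_1R_1-d_2R_2-d_3R_3$.

It is convenient to set $\xi=\sqrt{1+E^2}=1+p^2/2$ and $t=1/\xi$. Then
\begin{equation}
\eta\equiv\frac E\xi=\sqrt{1-t^2},\qquad \bp=\eta\bv,\qquad S=\frac{1-t}\eta,\qquad \frac1{v^2}=\frac{t(1+t)}2 .
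\label{param}
\end{equation}
In particular $v>1$ and $dR=(S+\eta)R-\eta$. As a check, the collisionless term gives, for $\kT\gg gn$,
\[
\Gamma_L=\frac{a\kT q}{2\hbar}\int_0^1\frac{dt}{\eta}\,\frac{(1-t)(2+t)^2}{1+t}=\frac{3\pi}8\,\frac{a\kT q}{\hbar},
\]
which is the known rate~\cite{SK,PS}. We also define
\[
\alpha^2=\frac{(S+\eta)^2}{v^2-1}=2t+t^2,\qquad \Lambda=\alpha^2\ell(v^{-2})\ge\alpha^2,\qquad \chi=\eta(\Lambda-1).
\]
Both $\alpha$ and $\Lambda$ decrease with $E$, while $\eta$ is increasing and concave. Hence $B\equiv\eta_2+\eta_3-\eta_1$ satisfies $0<B\le\eta_2$.

We have $2(S+\eta)\re\langle R\rangle=\eta\Lambda$, and (\ref{feyn}) gives
\begin{gather}
\re\langle\cA^2\rangle=B(\chi_1-\chi_2-\chi_3)-Q,\label{A2}\\
Q=\alpha_1^2+\alpha_2^2+\alpha_3^2+2\alpha_2\alpha_3G_{23}-2\alpha_1\alpha_2G_{12}-2\alpha_1\alpha_3G_{13},\nonumber\\
G_{ij}=\frac{\vartheta_{ij}}{\sin\vartheta_{ij}},\qquad
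\cos\vartheta_{ij}=\frac{\bv_i\cdot\bv_j-1}{\sqrt{(v_i^2-1)(v_j^2-1)}} .\nonumber
\end{gather}
We show below that the angles $\vartheta_{ij}$ are real. The spectrum is convex, so all $E_2,E_3>0$ are kinematically allowed, with $E_1=E_2+E_3$. Using $p\,dp=\eta\,dE$ and ordering $E_2\le E_3$, we obtain
\begin{equation}
\Gamma_{12}=\Gamma_0\int_0^\infty dE_2\int_{E_2}^\infty dE_3\,\frac{\Theta\,M^2}{\xi_1\xi_2\xi_3}\,\big[B(\chi_1-\chi_2-\chi_3)-Q\big].
\label{bog}
\end{equation}
This is an explicit formula for the first collisional correction. We now prove that it is finite and negative at every temperature.

\emph{The angles.} The function $\xi''(E)=(1+E^2)^{-3/2}$ is a positive mixture of Gaussians and equals $1$ at $E=0$. It is therefore the characteristic function of a random variable $\tau$ with a positive density. Put $e=\xi-1$ and let $\eta=\xi'$ be odd in $E$. The variables $X_E=\int_0^Ee^{is\tau}ds$ have covariance
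\begin{equation}
C(E,E')=\int_0^E\!ds\int_0^{E'}\!ds'\,[\xi''(s-s')-\xi''(s)\xi''(s')]=e(E)+e(E')-e(E-E')-\eta(E)\eta(E').
\label{cov}
\end{equation}
Since $p^2=2e$, momentum conservation gives
\[
\eta_1\eta_j(\bv_1\cdot\bv_j-1)=C(E_1,E_j)\quad(j=2,3),\qquad
\eta_2\eta_3(\bv_2\cdot\bv_3-1)=-C(E_2,-E_3).
\]
Also $\eta^2(v^2-1)=C(E,E)=e^2\alpha^2$. Each $\cos\vartheta_{ij}$ is thus, up to sign, the correlation coefficient of two variables that are not affinely related. By the Cauchy-Schwarz inequality, $0<\vartheta_{ij}<\pi$.

Next let $\bn$ range over the plane of the three momenta. The lines $\bn\cdot\bv_j=1$ are chords of the unit disk, and hence geodesics in the Klein model of the hyperbolic plane. In this model, $|\cos\vartheta_{ij}|<1$ is the condition that two chords meet inside the disk. The half-planes $\bn\cdot\bv_i<1$ and $\bn\cdot\bv_j<1$ then enclose the angle $\pi-\vartheta_{ij}$.

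The three affine functions $\eta_2(1-\bn\cdot\bv_2)$, $\eta_3(1-\bn\cdot\bv_3)$ and $-\eta_1(1-\bn\cdot\bv_1)$ add up to the constant $B>0$. They are therefore simultaneously positive on a triangle. Its vertices lie inside the disk, and its hyperbolic angles are $\pi-\vartheta_{23}$, $\vartheta_{12}$ and $\vartheta_{13}$. The angle sum of a hyperbolic triangle is less than $\pi$, so
\begin{equation}
\vartheta_{12}+\vartheta_{13}<\vartheta_{23}.
\label{tri}
\end{equation}

\emph{The term $Q$.} The power series of $\vartheta/\sin\vartheta-1$ has positive coefficients, so this function is increasing and superadditive on $[0,\pi)$. Equation (\ref{tri}) then gives $G_{23}+1\ge G_{12}+G_{13}$, and in particular $G_{23}\ge G_{12},G_{13}$. Since $\alpha_2\ge\alpha_3\ge\alpha_1$,
\begin{align}
Q-\alpha_2^2&=(\alpha_3-\alpha_1)^2+2\alpha_1\alpha_3(1-G_{13})+2\alpha_2(\alpha_3G_{23}-\alpha_1G_{12})\nonumber\\
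&\ge2\alpha_1\alpha_3(1-G_{13}+G_{23}-G_{12})\ge0 .
\label{Qb}
\end{align}

\emph{The terms $\chi$.} Suppose first that $\Lambda_3\ge1$. Since $\chi/E=t(\Lambda-1)$, we have $\chi_1/E_1\le\chi_3/E_3\le\chi_2/E_2$, and hence $\chi_1\le\chi_2+\chi_3$. If instead $\Lambda_3<1$, then $\chi_1\le\chi_3$, because $\eta$ and $1-\Lambda$ both increase with $E$. In either case
\[
\chi_1-\chi_2-\chi_3\le\max(0,-\chi_2)\le\eta_2\max(0,1-\alpha_2^2).
\]
Combining this with $B\le\eta_2$ and (\ref{Qb}), and writing $t=t_2$, we find
\begin{equation}
\re\langle\cA^2\rangle\le h(t)\equiv(1-t^2)\max(0,1-2t-t^2)-2t-t^2 .
\label{h}
\end{equation}
The function $h$ decreases on $[0,1]$ and has a single zero $t_0<1/4$. For $t<t_0$ it satisfies $0<h\le1-4t$.

\emph{The vertex.} Define
\[
\sigma=S_1S_3+S_2(S_1-S_3)=S_1^2-(S_1-S_2)(S_1-S_3),
\]
so that $S_1S_3\le\sigma\le S_1^2<1$. Since $E=2S/(1-S^2)$, energy conservation is equivalent to
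\[
(S_2+S_3-S_1)(1+\sigma)=S_1S_2S_3(3-\sigma).
\]
Equation (\ref{M}) then becomes $M^2=S_1S_2S_3F(\sigma)$, where $F(\sigma)=(3+\sigma)^2/4(1+\sigma)^2$ is decreasing. We have $\sigma F(\sigma)\le1$, because
\[
4(1+\sigma)^2-\sigma(3+\sigma)^2=(1-\sigma)(4+3\sigma+\sigma^2).
\]
We also have $SF(S^2)\ge2S/(1+S^2)=\eta$, because $(3+S^2)^2-8(1+S^2)=(1-S^2)^2$. It follows that
\begin{equation}
\eta_1S_2S_3\le M^2\le S_2 .
\label{Mb}
\end{equation}

\emph{Convergence.} The integrals of $1/\xi_1\xi_2\xi_3$ converge, and every other factor in (\ref{bog}) is bounded except the $G_{ij}$. Of these, $G_{23}$ is the largest, and it grows only when
\[
-\cos\vartheta_{23}=\frac{C(E_2,-E_3)}{e_2e_3\alpha_2\alpha_3}
\]
approaches $1$. From (\ref{cov}), $\partial C(E_2,-E_3)/\partial E_2\le\eta_2$, so $C(E_2,-E_3)\le e_2$. Thus $-\cos\vartheta_{23}\le1/e_3\alpha_3^2<3/4$ for $E_3\ge2$.

On the compact set $0\le E_2\le E_3\le2$, the function $\cos\vartheta_{23}$ is analytic. On the edge $E_2=0$ it equals $-t_3(1+t_3+t_3^2)/\sqrt{3t_3(2+t_3)}$, so it reaches $-1$ only at the origin. There a Taylor expansion gives $1+\cos\vartheta_{23}=\frac23E_1^2+O(E_1^4)$. Hence $G_{23}=O(1/E_1)$, which is integrable. The integral (\ref{bog}) converges absolutely, even with $\Theta=1$.

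\emph{The sign.} We put $E_3=rE_2$ and use $dE_2/E_2^2=-dt/\eta_2^3$. Equations (\ref{bog}) and (\ref{h}) give
\[
\Gamma_{12}\le\Gamma_0\int_1^\infty\frac{dr}{r(1+r)}\int_0^1dt\,\Theta\,W\,h(t),\qquad W=\frac{M^2\eta_1\eta_2\eta_3}{\eta_2^3}.
\]
At fixed $r$, the factor $\Theta$ increases with $t$, while $h$ changes from positive to negative at $t_0$. The inner integral can therefore only increase if $\Theta$ is replaced by its value $\Theta_0(r)>0$ at $t=t_0$.

By (\ref{Mb}) and $S\eta=1-t$, we have
\[
W_-\equiv\frac{(1-t)^2}{\sqrt{1-t^2}}\le W\le\frac{1-t}{(1-t^2)^{3/2}} .
\]
For $t\le1/4$ the right side is at most $1$, so that $W-W_-\le2t$ there. Using $(1-t)^2(1-2t-t^2)=(1-2t)^2-t^4$, we obtain
\begin{align*}
\int_0^1Wh\,dt&\le\int_0^1W_-h\,dt+\int_0^{t_0}2t\,h\,dt\\
&\le\int_0^{1/2}(1-2t)^2dt-\int_0^1\frac{2t-3t^2+t^4}{\sqrt{1-t^2}}\,dt+\int_0^{1/4}2t(1-4t)\,dt\\
&=\frac16-\Big(2-\frac{9\pi}{16}\Big)+\frac1{48}=-\frac{29-9\pi}{16}.
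\end{align*}
Since $9\pi<29$, we conclude that at every temperature
\begin{equation}
\Gamma_{12}\le-\frac{29-9\pi}{16}\,\Gamma_0\int_1^\infty\frac{\Theta_0(r)\,dr}{r(1+r)}<0 .
\label{resB}
\end{equation}

For $\kT\gg gn$, the damping of sound in the regime (\ref{window}) is therefore
\begin{equation}
\Gamma=\Gamma_L-C_*\,\frac{8ma^2(\kT)^2}{\pi\hbar^3},\qquad \Gamma_L\simeq\frac{3\pi}8\frac{a\kT q}\hbar .
\label{final}
\end{equation}
The universal constant $C_*>0$ is minus the integral in (\ref{bog}) with $\Theta=1$. The static theory would give $C_*=-0.596$ instead. Equation (\ref{resB}) shows that $C_*>0.03$. This bound was designed to fix the sign and is not an estimate of the magnitude.

\subsection{Trapped gas}

The standing waves used above also satisfy the boundary conditions of a rectangular box with specular walls, in the TF limit. Our results therefore apply to such a trap. In a harmonic trap, Eq.~(\ref{wave}) has two further consequences that the static theory cannot give.

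\emph{Undamped modes.} Equation (\ref{wg}) damps every mode, including the dipole. We show that in a three-dimensional harmonic trap, Eq.~(\ref{wave}) leaves exactly the Kohn modes undamped. That these modes solve the ZNG equations is known~\cite{ZNG}. For the converse we adapt Boltzmann's argument for the classical gas (see Ref.~\cite{GO}).

Consider a normalizable mode with real $\omega\ne0$. By (\ref{exact}), $\cL[Y^*,Y]=0$. The vanishing of $\cL_{22}$ forces
\[
\phi=\phi_0(\br)+\bb(\br)\cdot\bp+\kappa(\br)\,p^2/2m ,
\]
and $A=0$ then forces $u=\phi_0-\kappa(U_0-\mu_0)$. Both collision integrals vanish, so $D\phi=i\omega(\phi-2g\,\delta n)$. Comparing powers of $\bp$ gives
\[
\nabla\kappa=0,\qquad \partial_ib_j+\partial_jb_i=i\omega\kappa\,\delta_{ij},\qquad
i\omega m\,\bb=\nabla(\phi_0-\kappa U_0),\qquad i\omega(\phi_0-2g\,\delta n)=-\bb\cdot\nabla U_0 .
\]
Thus $\bb=\bb_0+i\omega\kappa\br/2$, and $\phi_0-\kappa U_0$ is a polynomial. Both components move with velocity $\bb$, so $i\omega\,\delta n=\nabla\cdot(n_0\bb)$. The last equation becomes
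\[
i\omega\phi_0=3i\omega\kappa\,gn_0-\bb\cdot\nabla U_{\rm ext}.
\]
Since $U_0=U_{\rm ext}+2gn_0$, it follows that $\kappa n_0$ is a polynomial. The density decays at infinity, so $\kappa=0$. What remains is $m\omega^2\,\bb_0\cdot\br=\bb_0\cdot\nabla U_{\rm ext}$. This describes a rigid oscillation along a principal axis at the trap frequency.

\emph{Transverse breathing mode.} Let $U_{\rm ext}=m\omega_\perp^2\rho^2/2$, with $\boldsymbol\rho$ the transverse position. Without collisions, scale invariance~\cite{KSS,PR} gives the exact solution
\[
n_c=b^{-2}n_{c0}(\rho/b),\qquad \bv_c=\dot b\,\boldsymbol\rho/b,\qquad
f=f^0\big(\boldsymbol\rho/b,\;b\,\bp_\perp-m\dot b\,\boldsymbol\rho,\;p_z\big),
\]
where $\ddot b=\omega_\perp^2(b^{-3}-b)$. This in-phase mode has no Landau damping, in line with the simulations of Ref.~\cite{JZ3}. For $b=1+\zeta$, its frequency is $2\omega_\perp$ and
\[
u=-2\zeta(\mu_0-2U_{\rm ext}),\qquad
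\phi=\dot\zeta\,\boldsymbol\rho\cdot\bp-2\zeta\Big(\frac{p^2}{2m}+U_0-2U_{\rm ext}\Big)+\zeta\,\frac{p_z^2}m .
\]
Everything except the last term cancels in (\ref{A}), which leaves $A=2\zeta p_{2z}p_{3z}/m$.

The scaling motion conserves entropy and atom number. By the virial theorem, it raises the energy by $\frac12m{\cal I}(\dot\zeta^2+4\omega_\perp^2\zeta^2)$, where ${\cal I}=\int d\br\,n_0\rho^2$. Hence $\cF=8m\omega_\perp^2{\cal I}|\zeta|^2$. The isotropic average of $(p_{2z}p_{3z})^2$ is $[p_2^2p_3^2+2(\bp_2\cdot\bp_3)^2]/15$, and $\bp_2\cdot\bp_3=m(U_0-\mu_0)$. To first order in the collision integrals, Eq.~(\ref{exact}) then gives
\begin{equation}
\Gamma=\frac1{m\omega_\perp^2{\cal I}}\left\{\frac1{30}\int d\br\int d\cW\Big[\frac{p_2^2p_3^2}{m^2}+2(U_0-\mu_0)^2\Big]+\frac18\,\cL_{22}\Big[\frac{p_z^2}m,\frac{p_z^2}m\Big]\right\}.
\label{breath}
\end{equation}
No expansion in the mean field has been made here. The condensate density oscillates, but the term $u$ responsible for (\ref{wg}) cancels completely against the response of the cloud. The damping is due only to the relaxation between transverse and axial motion, as in the normal gas~\cite{KPS}.

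\section{Conclusion}

We have replaced the static-cloud wave equation (\ref{wg}) by Eq.~(\ref{wave}), which keeps the full linear response of the thermal cloud. The cloud enters the collisional damping at the same order as the condensate itself. For sound in a homogeneous gas, it turns the $C_{12}$ term into a reduction of Landau damping. This is shown in (\ref{resHF}) for the ZNG model, and in (\ref{resB}) for Bogoliubov excitations at any temperature. In a box trap, Eq.~(\ref{final}) predicts a negative offset from the collisionless rate, proportional to $a^2T^2$ and independent of wave number and density.

Our sign results concern the first-order term of the expansion in the collision integral, which is the order at which (\ref{wg}) is stated. We have shown that this term is finite, but we have not bounded the higher orders. The constants $K$ and $C_*$ are given as convergent integrals with bounds, and not in closed form. For the out-of-phase modes of a harmonic trap, Eqs.~(\ref{first}) and (\ref{orbit}) give the expression that replaces $\Gamma_{\rm st}$, but we have not evaluated it and make no claim about its sign. Simulations of the scissors mode found that collisions increase the total damping there~\cite{JZ2}, so the answer may well depend on the geometry.

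\begin{thebibliography}{99}
\bibitem{SK} P. Sz\'epfalusy and I. Kondor, Ann. Phys. (N.Y.) {\bf 82}, 1 (1974).
\bibitem{PS} L. P. Pitaevskii and S. Stringari, Phys. Lett. A {\bf 235}, 398 (1997).
\bibitem{ZNG} E. Zaremba, T. Nikuni, and A. Griffin, J. Low Temp. Phys. {\bf 116}, 277 (1999).
\bibitem{WG} J. E. Williams and A. Griffin, Phys. Rev. A {\bf 63}, 023612 (2001); cond-mat/0003481.
\bibitem{Str} S. Stringari, Phys. Rev. Lett. {\bf 77}, 2360 (1996).
\bibitem{WG2} J. E. Williams and A. Griffin, Phys. Rev. A {\bf 64}, 013606 (2001); cond-mat/0009021.
\bibitem{DS} R. A. Duine and H. T. C. Stoof, Phys. Rev. A {\bf 65}, 013603 (2001).
\bibitem{Nik} T. Nikuni, Phys. Rev. A {\bf 65}, 033611 (2002); cond-mat/0109149.
\bibitem{JZ1} B. Jackson and E. Zaremba, Phys. Rev. A {\bf 66}, 033606 (2002); cond-mat/0205421.
\bibitem{JZ2} B. Jackson and E. Zaremba, Phys. Rev. Lett. {\bf 87}, 100404 (2001); see also cond-mat/0106652.
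\bibitem{FMS} P. O. Fedichev, A. E. Muryshev, and G. V. Shlyapnikov, cond-mat/9911238.
\bibitem{DP} J. Derezi\'nski and L. Pettinari, arXiv:2602.07701.
\bibitem{KB} N. A. Krause and A. S. Bradley, arXiv:2612.32175.
\bibitem{PtH} C. J. Pethick and D. ter Haar, Physica {\bf 32}, 1905 (1966).
\bibitem{Maris} H. J. Maris, Rev. Mod. Phys. {\bf 49}, 341 (1977).
\bibitem{AK} A. A. Abrikosov and I. M. Khalatnikov, Rep. Prog. Phys. {\bf 22}, 329 (1959); for a recent treatment see P.-L. Taillat and H. Kurkjian, arXiv:2607.07041.
\bibitem{Kh} I. M. Khalatnikov, \emph{An Introduction to the Theory of Superfluidity} (Benjamin, New York, 1965).
\bibitem{KD} T. R. Kirkpatrick and J. R. Dorfman, J. Low Temp. Phys. {\bf 58}, 301 (1985).
\bibitem{ITG} M. Imamovi\'c-Tomasovi\'c and A. Griffin, J. Low Temp. Phys. {\bf 122}, 617 (2001).
\bibitem{GO} D. Gu\'ery-Odelin, F. Zambelli, J. Dalibard, and S. Stringari, Phys. Rev. A {\bf 60}, 4851 (1999).
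\bibitem{KSS} Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A {\bf 54}, R1753 (1996).
\bibitem{PR} L. P. Pitaevskii and A. Rosch, Phys. Rev. A {\bf 55}, R853 (1997).
\bibitem{JZ3} B. Jackson and E. Zaremba, Phys. Rev. Lett. {\bf 89}, 150402 (2002); cond-mat/0206582.
\bibitem{KPS} G. M. Kavoulakis, C. J. Pethick, and H. Smith, Phys. Rev. Lett. {\bf 81}, 4036 (1998); cond-mat/9804193.
\end{thebibliography}

\end{document}
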